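\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Theorem}[Definition]{Theorem}

\newcommand{\R}{\mathcal R}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\huge\bf Nodal plane models of prescribed type $p,q$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Knebl, Kunz and Waldi proved that a pointed curve has a nodal plane model of type $p,q$ if $p$ and $q$ exceed all minimal generators of its Weierstra\ss\ semigroup. We give a necessary and sufficient condition, valid for all pointed curves and all types. It yields sharp bounds which involve $q$ alone, among them the optimal bound in every genus. We also determine the types $p,q$ for which every Weierstra\ss\ semigroup containing $p$ and $q$ belongs to a nodal curve of that type.
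\end{abstract}

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $0$, and let $P$ be a point of a smooth projective curve $\R$ of genus $g$ over $K$. The pole orders of the functions which are regular outside $P$ form the Weierstra\ss\ semigroup $H=H(P)$. We write $n$ for its largest minimal generator. A pair $p,q$ of relatively prime elements of $H$ with $1<p<q$ will be called {\it admissible}. Two functions with these pole orders map $\R\setminus\{P\}$ birationally onto a {\it curve of type $p,q$}
$$
Y^p+aX^q+\sum_{\nu p+\mu q<pq}a_{\nu\mu}X^\nu Y^\mu=0\qquad(a\ne0).
$$
Such a {\it model} of $(\R,P)$ is {\it nodal} if all its singularities at finite distance are nodes.

Knebl, Kunz and Waldi ([KKW1], Theorem 6.4) showed that a nodal model exists whenever $n<p<q$. Their criterion for a numerical semigroup to be a Weierstra\ss\ semigroup ([KKW2], Corollary 2.4) rests on this theorem and has the same hypothesis. We know of no larger range in the literature for arbitrary pointed curves. Coppens and Kato [CK] constructed nodal curves of type $p,p+1$ with certain prescribed semigroups, and their Theorem 2.2 covers the type $g+1,g+2$ for a general pointed curve. The proof in [KKW1] is a generic projection from $3$-space, for which both coordinates must be free to move. For small $p$ the first coordinate may be rigid, and nodal models can fail to exist.

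In this paper we decide for {\it every} $(\R,P)$ and {\it every} admissible pair whether a nodal model exists (Theorem \ref{main}). There are exactly two obstructions. One comes from the singularities of the image of $\R$ under $|qP|$. The other occurs when this image lies on a scroll whose lines meet it in at least three points. It follows that a nodal model exists in each of the following cases (Theorem \ref{bounds}):
\begin{itemize}
\item $q\ge n$, and the elements $\le p$ of $H$ have greatest common divisor $1$ or $2$;
\item $q\ge 2n$, with no condition on $p$;
\item $q\ge 2g+1$, with no condition on $p$, unless $3\mid g$, $H=\gen{3,g+1}$, $q=2g+1$ and $p\le g$.
\end{itemize}
None of the three bounds can be lowered (Corollary \ref{sharp}), and no condition on $H,p,q$ alone is both necessary and sufficient (Example \ref{notnum}). In Theorem \ref{types} we list the types for which every Weierstra\ss\ semigroup containing $p$ and $q$ comes from a nodal curve of type $p,q$. On a general curve the bound $q\ge g+3$ suffices at every point (Theorem \ref{general}).

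The main step is to find the collinear triples in the fibres of a covering which is totally ramified at $P$. We begin with the fields which produce them.

\section{Plane models and rulings}

Set $U:=\R\setminus\{P\}$, $A:=\mathcal O(U)$ and $L:=K(\R)$. Write $\rho(f):=-\ord_P(f)$ and $A_j:=\{f\in A\mid\rho(f)\le j\}$. Let $p,q$ be admissible. By [KKW1], Proposition 2.1 and Lemma 6.2, the models of type $p,q$ are the curves $\Spec K[x,y]$ with $x,y\in A$, $\rho(x)=p$, $\rho(y)=q$, and we always have $L=K(x,y)$.

A subspace $V\subset A$ {\it identifies} some points of $U$ if each $f\in V$ takes the same value at all of them. We denote by $df(Q)$ the derivative of $f$ at $Q$ with respect to a local parameter. Consider the conditions
\begin{itemize}
\item[(N1)] For each $Q\in U$ there is an $f\in V$ with $df(Q)\ne0$.
\item[(N2)] $V$ does not identify three distinct points.
\item[(N3)] If $V$ identifies $Q_1\ne Q_2$, then the linear forms $f\mapsto df(Q_1)$ and $f\mapsto df(Q_2)$ on $V$ are independent.
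\end{itemize}
They depend only on the algebra $K[V]$ and are preserved when it is enlarged. If $K(V)=L$, then $U$ is the normalization of $\Spec K[V]$, and together they say that this curve has at most nodes as singularities.

Fix $x_0\in A$ with $\rho(x_0)=p$ and a formal parameter $t$ at $P$ with $x_0=t^{-p}$. Then $L\subset K((t))$, and we extend $\rho$ to $K((t))$. Let $\mu_e$ be the group of $e$-th roots of unity, and set $(\sigma_\zeta f)(t):=f(\zeta t)$. As $p$ and $q$ are relatively prime,
$$
\rho(\sigma_\zeta y-y)=q\qquad\text{if }\rho(y)=q\text{ and }\zeta\in\mu_p\setminus\{1\}.\leqno(1)
$$
The smooth projective curve with function field $M$ is denoted by $\R_M$.

\begin{Lemma}\label{trace}
Let $M$ be a field with $K(x_0)\subset M\subset L$ and $e:=[L:M]$.

\noindent a) $e$ divides $p$, the covering $\R\to\R_M$ is totally ramified at $P$, and $M\subset K((t^e))$. The $M$-embeddings of $L$ are the $\sigma_\zeta$ with $\zeta\in\mu_e$.

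\noindent b) For $f\in A$ the function $\bar f:=\frac1e\Tr_{L/M}(f)$ lies in $A\cap M$. Its expansion consists of those terms of $f$ whose exponent is divisible by $e$.

\noindent c) If $e$ divides all elements $\le j$ of $H$, then $A_j\subset M$.
\end{Lemma}

\begin{proof}
a) Being the only pole of $x_0$, the point $P$ is totally ramified over $K(x_0)$. Hence the completion of $M$ has index $e$ in the cyclic extension $K((t))$ of $K((t^p))$, so it is $K((t^e))$. By (1) the $\sigma_\zeta$ are distinct on $L$.

\noindent b) follows from a), since $A$ is the integral closure of $K[x_0]$ in $L$.

\noindent c) If $f\in A_j$ and $f\neq\bar f$, then $\rho(f-\bar f)$ is an element $\le j$ of $H$ which is not divisible by $e$.
\end{proof}

\begin{Definition}
A {\it ruling of degree $e$} for the type $p,q$ is a field $M$ with
$$
A_p\subset M\subset L,\qquad e=[L:M]\ge3,\qquad \dim_M(M\cdot A_q)=2 .
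$$
\end{Definition}

The last condition means that $|qP|$ maps each fibre of $\R\to\R_M$ into a line. If $M$ is a ruling and $y\in A$ has pole order $q$, then $y\notin M$, hence $A_q\subset M+My$. By Lemma \ref{trace}a) this implies for $h\in H$
$$
h\equiv0 \bmod e\ \text{ if }h\le p,\qquad h\equiv 0\text{ or }h\equiv q\bmod e\ \text{ if }h\le q.\leqno(2)
$$

\section{Collinear points in the fibres}

Let $M_0:=K(A_p)$ and $k:=[L:M_0]$, and let $\pi:\R\to\R_{M_0}$ be the corresponding covering. Three points of $U$ are called {\it collinear} if their evaluation maps on $A_q$ are linearly dependent. We study such triples by monodromy, as in the usual proof of the general position theorem. In place of multiple transitivity we use the cyclic inertia group at $P$, a device familiar from Ritt's work on the decomposition of polynomials.

\begin{Lemma}\label{circle}
Let $\alpha,\beta,\alpha',\beta'$ be roots of unity such that $1,\alpha,\beta$ are distinct and $(\alpha'-1)(\beta-1)=(\beta'-1)(\alpha-1)$. Then $(\alpha',\beta')$ is $(1,1)$ or $(\alpha,\beta)$.
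\end{Lemma}

\begin{proof}
We may regard the four numbers as complex numbers. With $\lambda:=(\alpha'-1)/(\alpha-1)$ the map $z\mapsto1+\lambda(z-1)$ sends $1,\alpha,\beta$ to $1,\alpha',\beta'$. If $\lambda\ne0$, it maps the unit circle onto a circle having three points in common with the unit circle, hence onto the unit circle itself. Then it fixes the centre $0$, and $\lambda=1$.
\end{proof}

The fields $\sigma_\zeta(L)$ $(\zeta\in\mu_k)$ generate a Galois closure $N\subset K((t))$ of $L/M_0$. Its Galois group $G$ permutes the embeddings $\sigma_\zeta$ and thus acts on the set $\mu_k$. The substitutions $t\mapsto\zeta t$ belong to $G$ and act by translation. Call $S\subset\mu_k$ {\it collinear} if the maps $\sigma_\zeta|_{A_q}\in\Hom_K(A_q,N)$ with $\zeta\in S$ span an $N$-vector space of dimension $\le2$. This property is preserved by $G$.

\begin{Lemma}\label{cosets}
Let $S\subset\mu_k$ be a maximal collinear set with at least three elements. Then there is a ruling $M$ on which all $\sigma_\zeta$ with $\zeta\in S$ agree.
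\end{Lemma}

\begin{proof}
We show first that $S$ is a coset of a subgroup. After a translation we have $1\in S$. Let $\mu_e$ be the group generated by $S$, let $E:=K((t^e))$, and let $V\subset K((t))$ be the $E$-vector space spanned by $A_q$. Choose $y\in A$ with $\rho(y)=q$. For distinct $\alpha,\beta\in S\setminus\{1\}$ all $f\in A_q$ satisfy
$$
(\sigma_\alpha f-f)(\sigma_\beta y-y)=(\sigma_\beta f-f)(\sigma_\alpha y-y).
$$
This equation is $E$-linear in $f$, so it holds on $V$. Let $f\in V\setminus\{0\}$ and $h:=\rho(f)$. The coefficients of $t^{-h-q}$ give
$$
(\alpha^{-h}-1)(\beta^{-q}-1)=(\beta^{-h}-1)(\alpha^{-q}-1).
$$
Since $q$ is prime to $k$, the numbers $1,\alpha^{-q},\beta^{-q}$ are distinct. By Lemma \ref{circle} either $\alpha^h=\beta^h=1$ or $\alpha^{h-q}=\beta^{h-q}=1$. Which case occurs can be read off from $\alpha$ alone, and also from $\beta$ alone, so it is the same for all pairs. Therefore $h\equiv0$ or $h\equiv q\bmod e$.

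Consequently the leading term of any $f\in V\setminus\{0\}$ can be removed by subtracting some $ct^{ej}$ or $ct^{ej}y$ with $c\in K$, $j\in\mathbb Z$. Repeating this and passing to the limit we obtain $V=E+Ey$. Thus each $f\in A_q$ satisfies
$$
\sigma_\zeta f=a+b\,\sigma_\zeta y\qquad\text{for all }\zeta\in\mu_e\leqno(3)
$$
with $a,b\in E$ independent of $\zeta$. Hence $\mu_e$ is collinear, and $S=\mu_e$ by maximality.

This argument applies to every maximal collinear set with at least three elements. So those with exactly $e$ elements are precisely the cosets of $\mu_e$, and $G$ permutes these cosets. The stabilizer $G'$ of $\mu_e$ therefore contains the stabilizer $\mathrm{Gal}(N/L)$ of $1$. The index is $e$, because $G'$ is transitive on $\mu_e$. The fixed field $M$ of $G'$ satisfies $M_0\subset M\subset L$ and $[L:M]=e\geq3$.

By (1) the equations (3) determine $a$ and $b$ uniquely, and they show that $a,b\in N$. Since $G'$ permutes these equations, $a,b\in M$. Thus $M$ is a ruling. As $M\subset E$, the $\sigma_\zeta$ belonging to one coset of $\mu_e$ agree on $M$.
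\end{proof}

\begin{Proposition}\label{triples}
With finitely many exceptions, every collinear triple of distinct points of $U$ in a fibre of $\pi$ lies in a fibre of $\R\to\R_M$ for some ruling $M$.
\end{Proposition}

\begin{proof}
Let $s_\zeta:\R_N\to\R$ be induced by $\sigma_\zeta$. The triple has the form $s_\alpha(Z),s_\beta(Z),s_\gamma(Z)$ with $Z\in\R_N$ and distinct $\alpha,\beta,\gamma\in\mu_k$. If $\{\alpha,\beta,\gamma\}$ is collinear, apply Lemma \ref{cosets} to a maximal collinear set containing it. Otherwise there are $f_1,f_2,f_3\in A_q$, depending only on $\alpha,\beta,\gamma$, such that $\det(\sigma_\zeta f_j)_{\zeta=\alpha,\beta,\gamma;\ j=1,2,3}$ is a non-zero function on $\R_N$. It vanishes at $Z$, which leaves finitely many possibilities.
\end{proof}

\section{Existence of nodal models of type $p,q$}

We consider the following two conditions on an admissible pair $p,q$.
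\begin{itemize}
\item[(A)] The curve $\Gamma_q:=\Spec K[A_q]$ has at most nodes as singularities. If $Q_1,Q_2$ are the two points over a node, there is an $f\in A_p$ with $df(Q_1)\neq0$ or $df(Q_2)\ne0$.
\item[(B)] The degree of every ruling divides all elements $<q$ of $H$.
\end{itemize}
Let $W:=A_p\times A_q$. A property holds for {\it general} $(x,y)\in W$ if it holds on a non-empty open subset.

\begin{Lemma}\label{necessary}
If a nodal model of type $p,q$ exists, then {\rm(A)} and {\rm(B)} hold.
\end{Lemma}

\begin{proof}
Let $\Spec K[x,y]$ be nodal. Conditions (N1)--(N3) pass from $Kx+Ky$ to $A_q$, and by (N3) for $Kx+Ky$ we can take $f=x$ in (A).

Suppose that $M$ is a ruling of degree $e$ and that $f\in A$ has pole order $h<q$ with $e\nmid h$. Write $f=a+by$ with $a,b\in M$. Then $b\ne0$, since $f\notin M$. For $\zeta\in\mu_e\setminus\{1\}$ we have $\sigma_\zeta f-f=b(\sigma_\zeta y-y)$, so $b$ vanishes at $P$ by (1). Hence $b$ has a pole at a point $T\in\R_M$ whose fibre lies in $U$. Taking traces we find
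$$
y=\bar y+b^{-1}(f-\bar f).
$$
Here $f-\bar f\in A$, the functions $x,\bar y\in M$ are regular at $T$, and $b^{-1}\in M$ vanishes at $T$. Let $Q$ lie over $T$ with ramification index $\varepsilon$. Then $x-x(T)$ and $y-\bar y(T)$ vanish at $Q$ to order at least $\varepsilon$, and (N1) gives $\varepsilon=1$. So the fibre consists of $e\ge3$ distinct points, all mapped to $(x(T),\bar y(T))$. This contradicts (N2).
\end{proof}

\begin{Lemma}\label{tangents}
If {\rm(A)} holds, then $Kx+Ky$ satisfies {\rm(N1)} and {\rm(N3)} for general $(x,y)\in W$.
\end{Lemma}

\begin{proof}
The pairs in question form a constructible set. So it suffices to fix a general $x$ and to prove the assertion for general $y$. By (A) we may assume that $x$ is not constant and that $dx$ does not vanish at both points over a node of $\Gamma_q$. Since $A_q$ satisfies (N1), a general $dy$ is non-zero at the finitely many zeros of $dx$. This gives (N1).

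Let $Z$ be the set of pairs $(Q_1,Q_2)$ of distinct points with $x(Q_1)=x(Q_2)$. We have to show that
$$
\Delta:=dx(Q_1)\,dy(Q_2)-dx(Q_2)\,dy(Q_1)\ne0
$$
at all points of $Z$ with $y(Q_1)=y(Q_2)$. Finitely many pairs lie over nodes of $\Gamma_q$. For each of them $\Delta$ is a non-zero linear form in $y$, by (N3) for $A_q$ and the choice of $x$. Finitely many other pairs contain a zero of $dx$, and a general $y$ separates these.

The remaining pairs form a smooth curve $Z'$ on which the common value of $x$ is a local coordinate. The set
$$
I:=\{(Q_1,Q_2,y)\in Z'\times A_q\mid y(Q_1)=y(Q_2)\}
$$
is a vector bundle over $Z'$ of rank $\dim A_q-1$, hence smooth of dimension $\dim A_q$. By generic smoothness the general fibre of $I\to A_q$ is finite and reduced. This means that $y(Q_1)-y(Q_2)$ has only simple zeros on $Z'$. Its derivative with respect to $x$ is $\frac{dy}{dx}(Q_1)-\frac{dy}{dx}(Q_2)$, so $\Delta\ne0$ at these zeros.
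\end{proof}

\begin{Lemma}\label{notriple}
If {\rm(A)} and {\rm(B)} hold, then $Kx+Ky$ satisfies {\rm(N2)} for general $(x,y)\in W$.
\end{Lemma}

\begin{proof}
For a triple $\tau=(Q_1,Q_2,Q_3)$ of distinct points of $U$ let $r_p(\tau)$ and $r_q(\tau)$ be the ranks of the map
$$
f\mapsto\bigl(f(Q_2)-f(Q_1),\,f(Q_3)-f(Q_1)\bigr)
$$
on $A_p$ and on $A_q$. Then $r_p\le r_q\le2$, and $r_q\ge1$ by (A). The $(x,y)$ which identify the three points form a subspace $W_\tau\subset W$ of codimension $r_p+r_q$. Let $T_{ij}$ be the locally closed set of triples with $(r_p,r_q)=(i,j)$. We show that $\bigcup_{\tau\in T_{ij}}W_\tau$ is not dense in $W$. This is clear whenever $\dim T_{ij}<i+j$.

\noindent(i) We have $\dim T_{22}\le3$. Also $\dim T_{02}\le1$, as these triples lie in fibres of $x_0$.

\noindent(ii) Let $i=1$. If $\dim A_p=2$, then $W_\tau\subset K\times A_q$ for all $\tau\in T_{11}\cup T_{12}$. If $\dim A_p\ge3$, then a general triple has $r_p=2$, so $\dim T_{12}\le2$. Moreover $\dim A_q\ge4$, so the image of $U$ under $|qP|$ is not contained in a plane. By the trisecant lemma ([ACGH], Chapter III, \S1) a general secant of such a curve contains no third point of it. Each line meets the curve in a finite set, and the triples with two points over the same node form a set of dimension $\le1$. Hence $\dim T_{11}\le1$.

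\noindent(iii) It remains to consider $T_{01}$. The curve $\R_{M_0}\setminus\{\pi(P)\}$ is the normalization of $\Spec K[A_p]$, so all but finitely many $\tau\in T_{01}$ lie in fibres of $\pi$. They are collinear. By Proposition \ref{triples} all but finitely many lie in a fibre of $\R\to\R_M$ with a ruling $M$. By (B) and Lemma \ref{trace}c) we have $A_{q-1}\subset M$, so $W_\tau=A_p\times A_{q-1}$ for these $\tau$. Thus $T_{01}$ contributes only finitely many hyperplanes.
\end{proof}

A general $(x,y)\in W$ has pole orders exactly $p$ and $q$. The three lemmas therefore prove

\begin{Theorem}\label{main}
For every pointed curve $(\R,P)$ and every admissible pair $p,q$ the following are equivalent.

\noindent a) $(\R,P)$ has a nodal model of type $p,q$.

\noindent b) The general model of type $p,q$ is nodal.

\noindent c) Conditions {\rm(A)} and {\rm(B)} hold.
\end{Theorem}

\begin{Remark}
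If (A) holds and (B) fails, Lemma \ref{tangents} still shows that the general model has only ordinary multiple points.
\end{Remark}

\section{Bounds in terms of the Weierstra\ss\ semigroup}

Let $\kappa_p$ be the greatest common divisor of the elements $\le p$ of $H$. We call an admissible pair {\it critical} if $\kappa_p$ has a divisor $e\ge3$ such that
\begin{itemize}
\item[(C1)] every $h\in H$ with $h\le q$ is congruent to $0$ or to $q$ modulo $e$,
\item[(C2)] some $h\in H$ with $h<q$ is not divisible by $e$.
\end{itemize}
By (2), condition (B) holds for every pair which is not critical.

\begin{Theorem}\label{bounds}
Let $p,q$ be admissible. If $q\ge n$ and the pair is not critical, then $(\R,P)$ has a nodal model of type $p,q$. These assumptions hold in each of the following cases.

\noindent a) $q\ge n$ and $\kappa_p\le2$.

\noindent b) $q\ge n$, $p$ is a prime number, and $H$ has at least three minimal generators.

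\noindent c) $q\ge2n$.

\noindent d) $q\ge2g+1$, except when $3\mid g$, $H=\gen{3,g+1}$, $q=2g+1$ and $p\le g$.
\end{Theorem}

\begin{proof}
For $q\ge n$ we have $K[A_q]=A$ ([KKW1], Lemma 6.1b)). So $\Gamma_q=U$ is smooth and (A) holds. The first assertion follows from Theorem \ref{main}.

We have $n\le2g+1$, because each of the sets $\{i,n-i\}$ with $1\le i\le n/2$ contains a gap. Thus $q\ge n$ in all four cases. Suppose that the pair is critical with divisor $e$. Note that $e$ divides $p$ and is prime to $q$. Case a) is impossible by definition.

\noindent b) Here $e=p\in H$. Distinct minimal generators are incongruent modulo $p$, so by (C1) there are at most two.

\noindent c) The least $h\in H$ which is not divisible by $e$ is a minimal generator, and $h\equiv q\bmod e$. As $e\ge3$, the number $2h$ is congruent neither to $0$ nor to $q$. Hence $q<2h\le2n$.

\noindent d) All integers $\ge2g$ lie in $H$. If $q\ge2g+2$, then $q-2,q-1,q$ are elements of $H$ in three different classes, contradicting (C1).

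Let $q=2g+1$, so that $g\geq1$. Then (C1) gives $e\mid2g$ and $q\equiv1\bmod e$. The interval $[0,2g-1]$ contains exactly $g$ elements of $H$. They are congruent to $0$ or $1$ and differ from $1$. Hence $g\le4g/e-1$, which forces $e=3$ and $3\mid g$. By (C1) the numbers $2g-1$ and $2g-4$ are gaps. The first fact means that $H$ is symmetric, and then the second gives $3\in H$. As in b) there are only two minimal generators, so $H=\gen{3,g+1}$. Finally $3\mid\kappa_p$ means $p\le g$. This is the excluded case.
\end{proof}

For $p>n$ we have $\kappa_p=1$, so a) contains Theorem 6.4 of [KKW1].

\begin{Corollary}
Let $H$ be any numerical semigroup, and let $p,q$ be an admissible pair with $q\ge n$ which is not critical. Then $H$ is a Weierstra\ss\ semigroup if and only if it is the Weierstra\ss\ semigroup of a nodal curve of type $p,q$.
\end{Corollary}

Thus the criterion of [KKW2], Corollary 2.4 applies to all these pairs. For Buchweitz's semigroup, whose gaps are $1,\dots,12,19,21,24,25$, one may use the type $13,23$ with $116$ nodes instead of the type $26,27$ with $309$ nodes.

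We now show that the bounds are sharp. Numerical semigroups with at most three generators are Weierstra\ss\ semigroups (see [KKW1], end of Section 4), so the semigroups in the next two propositions do occur.

\begin{Proposition}\label{two}
Let $H(P)=\gen{a,b}$ with $1<a<b$. An admissible pair $p,q$ has no nodal model if and only if $a\ge3$ and $p<b<q<2b$.
\end{Proposition}

\begin{proof}
Every admissible pair has $q\ge b=n$. If $a=2$, $p\ge b$ or $q\ge2b$, apply Theorem \ref{bounds}a) or c). If $q=b$, then (C2) fails. In the remaining case choose $u,v\in A$ of pole orders $a,b$. Then $A_p\subset K[u]$ and $A_q\subset K[u]+K[u]v$. So $K(u)$ is a ruling of degree $a$, and the element $b<q$ violates (B).
\end{proof}

\begin{Proposition}\label{three}
Let $H(P)=\gen{a,b,2b-a}$ with relatively prime $a,b$ and $5\le a<b$. Then $n=2b-a$, and no model of type $p,q$ with $q<n$ is nodal.
\end{Proposition}

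\begin{proof}
As $a\nmid 2b$ we have $2b-a\notin\gen{a,b}$, so $n=2b-a$. Choose $u,v,w\in A$ of pole orders $a,b,n$ with $\rho(v^2-uw)<2b$. Apart from $n$, the elements of $H$ below $2b$ have the form $ia$ or $ia+b$. Hence $A_{n-1}\subset K[u,v]$, and
$$
(u-\gamma)w=v^2+r(u)v+s(u)
$$
with $\gamma\in K$ and polynomials $r,s$. Let $D$ be the divisor of zeros of $u-\gamma$, and let $\beta_1,\beta_2$ be the roots of $Y^2+r(\gamma)Y+s(\gamma)$. Then the divisor of zeros of $(v-\beta_1)(v-\beta_2)$ is $\ge D$.

If a model with $q<n$ is nodal, then $Ku+Kv$ satisfies (N1) and (N2). At a multiple point of $D$ we have $du=0$, hence $dv\ne0$. So such a point has multiplicity $2$ and occurs only if $\beta_1=\beta_2$. By (N2) the function $v$ takes each value $\beta_i$ at no more than two points of $D$. Whether or not $\beta_1=\beta_2$, we obtain $a=\deg D\le4$, a contradiction.
\end{proof}

\begin{Corollary}\label{sharp}
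a) In Theorem \ref{bounds}a) and c) the bounds $n$ and $2n$ cannot be replaced by $n-1$ and $2n-1$, even if $(\R,P)$ may be exchanged for another curve with the same semigroup.

\noindent b) For $g\ge2$ let $q(g)$ be the least integer such that every pointed curve of genus $g$ has nodal models of all admissible types with $q\ge q(g)$. Then
$$
q(g)=\begin{cases}2g+2&\text{if }3\mid g,\\ 2g+1&\text{otherwise.}\end{cases}
$$
\end{Corollary}

\begin{proof}
a) For $a\ge5$ apply Proposition \ref{three} to $\gen{a,2a+1,3a+2}$ and the type $2a+1,3a+1$. Here $\kappa_p=1$ and $q=n-1$. For $a\ge3$ apply Proposition \ref{two} to $\gen{a,a+1}$ and the type $a,2a+1$. Here $q=2n-1$.

\noindent b) The upper bound is Theorem \ref{bounds}d). By Proposition \ref{two} a curve with semigroup $\gen{3,g+1}$ has no nodal model of type $3,2g+1$ if $g\equiv0\bmod3$, and none of type $3,2g$ if $g\equiv1\bmod3$.

For $g\equiv2\bmod3$ consider $y^3=x^2f(x)$, where $f$ has degree $g$ and simple non-zero roots. The only affine singularity is an ordinary cusp. For the normalization we have $A=K[x,y]\oplus K\cdot y^2/x$ and $H=\gen{3,g+2}\cup\{2g+1\}$, which has genus $g$. So $A_{2g}\subset K[x,y]$ violates (N1), and no model of type $3,2g$ is nodal.
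\end{proof}

For a critical pair the answer can depend on the curve.

\begin{Example}\label{notnum}
Let $\lambda\in\{0,1\}$, and let $U\subset\mathbb A^3(K)$ be given by
$$
z^2-x^3-\lambda y=c_1,\qquad y^3-x^2z=c_2
$$
with general $c_1,c_2\in K$. It is smooth by generic smoothness. Its coordinate ring is free over $K[x]$ with basis $y^iz^j$ $(i\le2,\ j\le1)$. For the weights $6,7,9$ of $x,y,z$ the associated graded ring is the semigroup ring of $\gen{6,7,9}$. Hence $U$ is irreducible with one place at infinity, and $H=\gen{6,7,9}$.

Consider the type $6,13$. Condition (A) holds, and $A_{13}$ has the basis $1,x,y,z,x^2,xy$. If $\lambda=0$, then $K(x,z)$ is a ruling of degree $3$ which violates (B). So there is no nodal model.

Let $\lambda=1$. By (2) a ruling $M$ must have degree $3$, so $[M:K(x)]=2$. Subtract from $\bar z\in M$ half of its trace over $K(x)$. By Lemma \ref{trace}b) the result has the form $w=z+\alpha y+\beta x+\gamma$ with $\alpha,\beta,\gamma\in K$, and $w^2\in K[x]$. The coefficients of $yz$ and $z$ in $w^2$ show that $\alpha=\beta=\gamma=0$. But $z^2=x^3+y+c_1\notin K[x]$. So there is no ruling, and a nodal model of type $6,13$ exists.
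\end{Example}

\section{Weierstra\ss\ semigroups of nodal curves of a fixed type}

Let $1<p<q$ be relatively prime. A numerical semigroup $H$ containing $p$ and $q$ has the form
$$
H_\Lambda=\gen{p,q}\cup\{pq-(i+1)p-(j+1)q\mid(i,j)\in\Lambda\}
$$
with a finite set $\Lambda\subset\mathbb N^2$ which is closed under decreasing coordinates. We use three results of [KKW1], namely Proposition 3.5, Corollary 3.2 and Theorem 5.1.
\begin{itemize}
\item[(i)] For $1\le l_1\le q/2$ and $1\le l_2\le p/2$ there is a nodal curve $F=0$ of type $p,q$ whose nodes are the points of the $l_1\times l_2$ grid $\{(i,j)\in\mathbb N^2\mid i<l_1,\ j<l_2\}$.
\item[(ii)] Let $G\ne0$ have degree $<pq$ for the weights $p,q$ of $X,Y$. Then for almost all $c\in K$ the curve $F+cG=0$ is nodal, and its nodes are the grid points at which $G$, $G_X$ and $G_Y$ vanish.
\item[(iii)] If $\Lambda$ lies in such a grid, a nodal curve of type $p,q$ with set of nodes $\Lambda$ has the Weierstra\ss\ semigroup $H_\Lambda$.
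\end{itemize}

\begin{Theorem}\label{types}
Every Weierstra\ss\ semigroup containing $p$ and $q$ is the Weierstra\ss\ semigroup of a nodal curve of type $p,q$ if and only if $p=2$ or $(p,q)$ is one of $(3,4)$, $(3,5)$, $(4,5)$, $(4,7)$.
\end{Theorem}

\begin{proof}
For $p\ge5$ the semigroup $\gen{p,q,2q-p}$ is a counterexample by Proposition \ref{three}. For $p\in\{3,4\}$ and $q>2p$ the semigroup $\gen{p,q-p}$ is one by Proposition \ref{two}.

Now let $p,q$ be in the list, and let $H=H_\Lambda$ be a Weierstra\ss\ semigroup. If the pair were critical, we would have $e=p\geq3$ and $q<2p$. Then (C1) and (C2) would give $q-p\in H$, contradicting $e\mid\kappa_p$. So Theorem \ref{bounds} settles the case $n\le q$.

Let $n>q$. Then $n$ is a gap of $\gen{p,q}$, which excludes $p=2$. It is also a gap of $\gen{p,q,h}$ for all $h\in H$ with $h<q$. Going through the gaps of $\gen{p,q}$ in the four cases we find that $H\setminus\gen{p,q}$ is contained in
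$$
\{5\},\qquad\{7\},\qquad\{11,7,6\},\qquad\{17,13,9,10,6\}
$$
respectively. So $\Lambda$ lies in the grid of size $1\times1$, $1\times1$, $2\times2$ or $3\times2$ respectively. If $\Lambda$ is itself a grid, use (i) and (iii). Otherwise it has two rows, of lengths $(2,1)$, $(3,1)$ or $(3,2)$, and the last two cases occur only for the type $4,7$. In the first two cases apply (ii) with $G=X^2Y^2$ to the $2\times2$ and the $3\times2$ grid. In the third apply it to the $3\times2$ grid with $G=X^2(X-1)^2(X-2)Y$, which has weight $27<28$. Each time the set of nodes is $\Lambda$, and (iii) finishes the proof.
\end{proof}

\section{Nodal models of general curves}

For general curves condition (A) can be verified far below $n$. The tool is a first order calculation of a well-known kind; compare the treatment of Weierstra\ss\ points by Diaz [D]. We include the proof of the form we need.

\begin{Lemma}\label{variation}
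Let $K=\mathbb C$. Consider a holomorphic family of curves $\R_s$ over a polydisc, with meromorphic differentials $\omega_s$ whose zeros and poles form disjoint sections with constant orders and residues. Let $\R=\R_0$ and $\omega=\omega_0$, let $P$ be a zero of $\omega$, and let $D$ be a possibly empty set of zeros and poles of $\omega$. Let $f\in A$ be such that the quadratic differential $\omega\,df$ has at most simple poles on $D$ and no other poles. Then $\omega\,df$ annihilates the Kodaira--Spencer classes in $H^1(\R,T_\R(-D))$ of the family of marked curves.
\end{Lemma}

\begin{proof}
Cover $\R$ by finitely many discs $U_i$ such that each zero or pole lies in only one of them. Using the local normal form of a differential, choose coordinates on the family in which the expression of $\omega_s$ is independent of $s$. The transition maps preserve these expressions. So a Kodaira--Spencer class is represented by vector fields $v_{ij}$ along which the Lie derivative of $\omega$ vanishes. This means that the functions $c_{ij}:=\omega(v_{ij})$ are locally constant.

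With a partition of unity write $c_{ij}=h_i-h_j$, where the $h_i$ are smooth and vanish near $P$. The $dh_i$ define a global closed form $\alpha$ which vanishes near $P$. The Serre pairing of $(v_{ij})$ with $\omega\,df$ is the class of $(c_{ij}\,df)$ in $H^1(\R,\Omega^1)$. Up to a constant factor it equals $\int_\R\alpha\wedge df=-\int_\R d(f\alpha)=0$.
\end{proof}

\begin{Theorem}\label{general}
Let $\R$ be a general curve of genus $g\ge2$.

\noindent a) For every $P\in\R$ there are nodal models of all admissible types with $q\ge g+3$.

\noindent b) For all but finitely many $P\in\R$ there are nodal models of all admissible types.
\end{Theorem}

\begin{proof}
It is classical that a general curve has only normal Weierstra\ss\ points. So $H$ is $\{0,g+1,g+2,\dots\}$ or $\{0,g,g+2,g+3,\dots\}$, and the space $dA_j$ has dimension $j-g$ for $j\ge g+1$. In case a) set $m:=g+3$. In case b) set $m:=g+2$; here we may assume that $(\R,P)$ is a general pointed curve, so that $g\notin H$. In both cases we are concerned with the pairs with $q\ge m$.

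None of them is critical. For $q=g+2$ condition (C2) fails. For $q\ge g+3$ condition (C1) gives $e\mid q-1$ and $q-2\notin H$. Then $q=g+3$ and $g\in H$, so $e$ divides both $g$ and $g+2$, which is impossible. Thus (B) holds.

As $A_p\cap A_{g+2}$ contains a non-constant function, (A) follows from these assertions:
\begin{itemize}
\item[(i)] $A_m$ satisfies (N1).
\item[(ii)] If $A_m$ identifies $Q_1\ne Q_2$, no non-zero element of $dA_{g+2}$ vanishes at both points.
\item[(iii)] $A_m$ satisfies (N2).
\end{itemize}

Suppose that $A_m$ identifies $Q_1\neq Q_2$, or that $Q_1=Q_2$ is a common zero of $dA_m$. By Riemann--Roch there is a differential $\omega\neq0$ with poles bounded by $Q_1+Q_2$ and $\ord_P\omega\ge m$, unique up to a factor. It is not holomorphic, so its pole divisor is exactly $Q_1+Q_2$. It has at most $2g-m$ zeros on $U$. If $Q_1\ne Q_2$ we normalize its residues to $\pm1$. Otherwise the residue is $0$.

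The configurations violating one of (i)--(iii) form constructible subsets, defined over $\mathbb Q$, of moduli spaces of marked curves. So we may take $K=\mathbb C$. Suppose that such a set dominates $\mathcal M_g$ in case a), or $\mathcal M_{g,1}$ in case b). Then over a polydisc in the base of a local universal family we can choose the configuration holomorphically. After passing to a smaller polydisc, Lemma \ref{variation} applies to the differentials $\omega$ which belong to it.

For such an $\omega$ there is no non-constant $f\in A_{g+2}$ with $\omega\,df$ regular on $U$. Indeed $\ord_P(\omega\,df)\ge m-g-3$, so $\omega\,df$ would be a non-zero cotangent vector of the base which annihilates all its tangent vectors. This contradicts a failure of (ii). It also contradicts a failure of (i), since at a common zero of the two-dimensional space $dA_{g+2}$ some non-zero element vanishes twice. Thus (i) and (ii) hold.

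Suppose finally that $A_m$ identifies distinct points $Q_1,Q_2,Q_3$. Let $\omega_{ij}$ be the differential with poles $Q_i,Q_j$, and set $r:=m-g$. We claim that there are a basis $df_1,\dots,df_r$ of $dA_m$ and differentials $\eta_1,\dots,\eta_r$ among the $\omega_{ij}$ such that the products $\eta_i\,df_i$ are proportional.

In case a) choose non-zero $df_{ij}\in dA_m$ vanishing at $Q_i$ and $Q_j$. The three products $\omega_{ij}\,df_{ij}$ have at most a simple pole at $P$ and no other pole. By Lemma \ref{variation} they annihilate the same hyperplane in $H^1(\R,T_\R(-P))$, so they are proportional. By (ii) the three linear forms $df\mapsto df(Q_i)$ on $dA_m$ are pairwise independent. If they were dependent, the $df_{ij}$ would be proportional. So would the $\omega_{ij}$, although their poles differ. Hence the forms are independent, and the $df_{ij}$ are a basis.

In case b) choose non-zero $df_1,df_2\in dA_m$ vanishing at $Q_1$ and at $Q_2$ respectively. They are a basis by (ii). The products $\omega_{13}\,df_1$ and $\omega_{23}\,df_2$ annihilate the same hyperplane in $H^1(\R,T_\R(-P-Q_3))$. This proves the claim.

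We may assume $\rho(f_1)=m$, so that $df_1$ has $2g-1+m$ zeros on $U$. At each such zero $Q$ there is by (i) an index $i\ne1$ with $df_i(Q)\ne0$, and then $\ord_Q df_1=\ord_Q\eta_i-\ord_Q\eta_1$. Since $\eta_1$ has just two simple poles, summation gives
$$
2g-1+m\le(r-1)(2g-m)+2 .
$$
This reads $3g+2\le2g-4$ in case a) and $3g+1\le g$ in case b). Both are false, so (iii) holds, and Theorem \ref{main} applies.
\end{proof}

\begin{Remark}
Part b) fails for hyperelliptic curves of genus $g\ge3$. For general $P$ the class $(g+2)P-g^1_2$ contains an effective divisor of degree $g$. The net $|(g+2)P|$ maps it to a single point, which has multiplicity at least $g$. We do not know whether b) holds for every non-hyperelliptic curve.
\end{Remark}

\end{document}
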